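\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonresonance for Damped Wave Equations]{Nonresonance for Damped Wave Equations with Friction of Arbitrary Power Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the forced wave equation $\ddot u + g(\dot u) + A^*Au = f$ on a bounded open subset of $\bbR^n$. Here $A^*A$ is the Dirichlet Laplacian, or any symmetric uniformly elliptic operator in divergence form, and the friction $g$ is modeled on $|s|^{p-1}s$. We prove that every solution has bounded energy whenever $f$ is bounded in $L^2$, in every dimension and for every $p>1$. The classical theory covers $(n-2)p\leq n+2$. The remaining case is a problem originating in work of Prodi and of Amerio and Prouse, and recorded as open by Haraux.

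We also construct a bounded solution on the whole time axis which attracts all others. It is almost periodic whenever $f$ is.

The proof rests on a spatial nonconcentration estimate for the dissipation, obtained by comparison with the fast diffusion equation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the long-time behavior of the damped wave equation
\begin{equation} \label{1.1}
\ddot u(t) + g(\dot u(t)) + A^*A u(t) = f(t)
\end{equation}
in $L^2(\Omega)$, where $\Omega\subset\bbR^n$ is open and bounded. The model case is
\begin{equation} \label{1.2}
A=\nabla, \quad \dom(A)=H_0^1(\Omega), \quad g(s)=|s|^{p-1}s, \quad p>1.
\end{equation}
As usual, \eqref{1.1} is viewed as a first-order system for $U=(u,\dot u)$ in the energy space $\cH=H^1_0(\Omega)\oplus L^2(\Omega)$.

For linear damping, $g(\dot u)=R\dot u$, Gesztesy, Goldstein, Holden, and Teschl \cite{GGHT12} relate the generator of this system to a Dirac-type operator, and they compute the growth bound when $R$ is a function of $|A|$. The growth bound of a linear system is negative precisely when every bounded force produces a bounded response. This last property, \emph{nonresonance}, remains meaningful for nonlinear friction, where spectral methods are not available. One is thus led to the following question.

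\smallskip
\emph{Suppose that $f$ is bounded with values in $L^2(\Omega)$. Does the energy of every solution of \eqref{1.1}, \eqref{1.2} remain bounded as $t\to\infty$?}
\smallskip

The question goes back to Prodi \cite{Pr56}. The answer is affirmative if
\begin{equation} \label{1.3}
(n-2)p\leq n+2,
\end{equation}
by a method of Prouse which was developed by Amerio and Prouse \cite{AP71}, Biroli \cite{Bi73}, and Haraux \cite{Ha87}; see also \cite{HZ88}. One multiplies \eqref{1.1} by $u$ and estimates $\int g(\dot u)u$ by means of the embedding $H^1_0(\Omega)\subset L^{p+1}(\Omega)$, which is what requires \eqref{1.3}. Some faster growing frictions have been treated for $n\leq 2$, or under additional assumptions on $f$; see \cite{Ha85}, \cite{Ha87}, \cite{Ha89}. The case $n\geq3$, $(n-2)p>n+2$, with a general bounded force, is posed as an open problem by Haraux in \cite{Ha15}. We are not aware of an earlier solution, even for $n=3$.

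Our main result, Theorem \ref{t5.2}, gives an affirmative answer for all $n$ and $p$. If $\|f(t)\|_{2}\leq F$, then every solution satisfies
\begin{equation} \label{1.4}
\|U(t)\|_{\cH}\leq \|U(0)\|_{\cH}+C, \quad t\geq0,
\end{equation}
where $C$ depends on $f$ only through $F$. Moreover, there is a solution $U_*$ on $\bbR$ with
\begin{equation} \label{1.5}
\sup_{t\in\bbR}\|U_*(t)\|_{\cH}\leq C, \qquad \lim_{t\to\infty}\|U(t)-U_*(t)\|_{\cH}=0
\end{equation}
for every solution $U$. If $f$ is almost periodic, then so is $U_*$. No regularity of $\partial\Omega$ is required, and $A^*A$ may have bounded measurable coefficients.

The obstacle beyond \eqref{1.3} is not merely technical. A sharply concentrated displacement can store any amount of energy for any length of time while dissipating almost nothing, and there is no bounded absorbing set (Remark \ref{r5.4}). One has to show that neither the force nor the focusing of waves can build up such states.

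We use the following mechanism. Consider a ball of radius $r$ in which the typical velocity is $V$. If $rV^{p-1}$ is large, waves are absorbed before they can cross the ball, and inertia becomes negligible. The velocity is then close to a solution of the fast diffusion equation $\partial_t g(w)+A^*Aw=0$. For such a solution, starting from rest, the time integral of $|w|^{p+1}$ is a subsolution of $A^*A$ in the space variable and hence cannot concentrate. If $rV^{p-1}$ is not large, the velocity is too small to be harmful.

Section \ref{s2} contains our hypotheses and the basic energy estimates. In Section \ref{s3} we turn the mechanism just described into an estimate for the time-averaged dissipation of solutions starting from rest. In Section \ref{s4} we restart the equation from rest at all times and compare. Combined with an equipartition inequality, this controls the time average of the energy and of its part on small spatial scales. The main theorem is proved in Section \ref{s5}. Appendix \ref{sA} states the standard results that we use.

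Several ingredients are adapted from other contexts. The comparison and iteration in Section \ref{s3} follow the pattern of Campanato's method and of Caffarelli and Peral \cite{CP98}. The subsolution property is a time-discrete form of Kato's inequality, familiar for fast diffusion from, for instance, \cite{HP85}. The splitting in Lemma \ref{l4.2} is in the spirit of Tartar's nonlinear interpolation \cite{Ta72}. Constructing $U_*$ as a limit of solutions started in the remote past is a classical device.

We close with some notation. All functions are real-valued and are extended by zero outside $\Omega$. We write $\|\cdot\|_k$ for the norm in $L^k(\bbR^n)$, $(\cdot,\cdot)$ for the $L^2$ pairing, $|E|$ for Lebesgue measure, and $B_r(x)$ for open balls. The mean of $\psi$ over $B_r(x)$ is denoted by $M_r\psi(x)$. For an open set $D$ we put $X(D)=H^1_0(D)\cap L^{p+1}(D)$. Finally,
\begin{equation} \label{1.6}
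\ell=\frac{p+1}{p}, \qquad q=\frac{2p}{p+1}\in(1,2), \qquad \text{so that } \ \ell q=2, \ \ (p+1)q=2p.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinearly Damped Wave Equations. Basic Energy Estimates} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following assumptions are in force throughout the paper.

\begin{hypothesis} \label{h2.1}
Let $n\geq2$, $p>1$, $c_0>0$, and $F>0$. \\
$(i)$ The set $\Omega\subset\bbR^n$ is nonempty, open, and bounded, and $a$ is a measurable real symmetric matrix function on $\bbR^n$ with $c_0I\leq a\leq c_0^{-1}I$. We put
\begin{equation*}
A=a^{1/2}\nabla, \quad \dom(A)=H^1_0(\Omega), \quad L=A^*A.
\end{equation*}
$(ii)$ The function $g\colon\bbR\to\bbR$ satisfies $g(0)=0$ and, for all $s,s'\in\bbR$,
\begin{align}
& (g(s)-g(s'))(s-s')\geq c_0|s-s'|^{p+1}, \label{2.1} \\
& |g(s)-g(s')|\leq c_0^{-1}(1+|s|+|s'|)^{p-1}|s-s'|. \label{2.2}
\end{align}
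$(iii)$ One has $f\in L^\infty(\bbR;L^2(\Omega))$ and $\|f(t)\|_2\leq F$ for a.e.\ $t$.
\end{hypothesis}

Item $(ii)$ holds for $g(s)=|s|^{p-1}s$, and it persists if one adds lower powers (of exponent at least one) with positive coefficients. The letter $C$ denotes constants depending only on $n$, $p$, $c_0$, $\Omega$, and $F$. The norm in $\cH$ is given by $\|(u,v)\|_{\cH}^2=\|Au\|_2^2+\|v\|_2^2$.

By \eqref{2.2} and H\"older's inequality, for any measure $\nu$ of total mass at most one,
\begin{equation} \label{2.3}
\|g(v)-g(w)\|_{L^\ell(\nu)}\leq C\big(1+\|v\|_{L^{p+1}(\nu)}+\|w\|_{L^{p+1}(\nu)}\big)^{p-1}\|v-w\|_{L^{p+1}(\nu)}.
\end{equation}

Solutions of \eqref{1.1} are understood in the sense of Theorem \ref{tA.1}. For $s\in\bbR$, let
\begin{equation*}
U^s=(u^s,v^s), \quad v^s=\dot u^s,
\end{equation*}
be the solution with $U^s(s)=0$, extended by zero to $t<s$. It solves \eqref{1.1} on $\bbR$ with the force $f\chi_{(s,\infty)}$.

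\emph{Until the end of Section \ref{s4} we assume in addition that $f\in W^{1,1}_{\rm loc}(\bbR;L^2(\Omega))$.} Then the $U^s$ are strong solutions, which justifies all integrations by parts below. No constant will depend on this extra regularity.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1} and let $s\leq s'$. Then
\begin{align}
& \|U^s(t)\|_{\cH}^2+\int_s^t dt'\,\|v^s(t')\|_{p+1}^{p+1}\leq C(t-s), \quad t\geq s, \label{2.4} \\
& \int_{s'}^\infty dt\,\|v^s(t)-v^{s'}(t)\|_{p+1}^{p+1}\leq C\|U^s(s')\|_{\cH}^2, \label{2.5}
\end{align}
and $\|U^s(t)-U^{s'}(t)\|_{\cH}$ is nonincreasing for $t\geq s'$.
\end{lemma}
\begin{proof}
Test the equation for $u^s$ with $v^s$, and use \eqref{2.1} and $|(f,v^s)|\leq C\|v^s\|_{p+1}$. Young's inequality gives \eqref{2.4}. For the other assertions, test the difference of the two equations with $v^s-v^{s'}$ and use \eqref{2.1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
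\section{Nonconcentration of the Dissipation. \\ The Case of Vanishing Initial Data} \label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with a regularity estimate for a time-discrete equation without inertia.

\begin{lemma} \label{l3.1}
Assume Hypothesis \ref{h2.1}. Let $h>0$, $B=B_\rho(x_0)$, and $D=B\cap\Omega$. Suppose that $y_0=0$ and $y_1,\dots,y_J\in X(\Omega)$, and put $\eta_j=(y_j-y_{j-1})/h$. Assume that there are $R_j\in L^\ell(D)$ with
\begin{equation} \label{3.1}
(g(\eta_j),\psi)+(Ay_j,A\psi)=(R_j,\psi), \quad \psi\in X(D), \ 1\leq j\leq J.
\end{equation}
Then, for $0<\vartheta\leq1/2$,
\begin{equation} \label{3.2}
\sum_{j=1}^J\int_{B_{\vartheta\rho}(x_0)}|\eta_j|^{p+1}\leq C\vartheta^n\sum_{j=1}^J\int_{B}|\eta_j|^{p+1}+C\sum_{j=1}^J\int_D|R_j|^\ell.
\end{equation}
\end{lemma}
\begin{proof}
Put $z_0=w_0=0$ and $G(s)=\int_0^sg$. Given $z_{j-1}$, let $z_j$ minimize the convex, coercive functional
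\begin{equation*}
z\mapsto\frac12\|Az\|_2^2+h\int G((z-z_{j-1})/h)
\end{equation*}
over $y_j+X(D)$. Then $w_j=(z_j-z_{j-1})/h$ belongs to $X(\Omega)$, and
\begin{equation} \label{3.3}
(g(w_j),\psi)+(Az_j,A\psi)=0, \quad \psi\in X(D), \ 0\leq j\leq J.
\end{equation}
Let $e_j=y_j-z_j\in X(D)$. Subtract \eqref{3.3} from \eqref{3.1}, take $\psi=\eta_j-w_j=(e_j-e_{j-1})/h$, and sum over $j$. Since $e_0=0$, one has $\sum_j(Ae_j,A(e_j-e_{j-1}))\geq0$. Hence \eqref{2.1} and Young's inequality yield
\begin{equation} \label{3.4}
\sum_{j=1}^J\|\eta_j-w_j\|_{p+1}^{p+1}\leq C\sum_{j=1}^J\int_D|R_j|^\ell.
\end{equation}

Next, for $k>0$, let
\begin{equation*}
\psi_k(s)=\sgn(s)\min\{|s|,k\}^p, \quad \Psi_k(s)=\int_0^s\psi_k, \quad \Gamma_k(s)=\int_0^s\psi_k\,dg\geq0.
\end{equation*}
Since $\psi_k$ and $g$ are nondecreasing,
\begin{equation} \label{3.5}
\psi_k(s)(g(s)-g(s'))\geq\Gamma_k(s)-\Gamma_k(s'), \quad s,s'\in\bbR.
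\end{equation}
Let $0\leq\phi\in C_0^\infty(B)$. Then $\phi\psi_k(w_j)\in X(D)$, and we use it as the test function in the difference of the equations \eqref{3.3} for $j$ and $j-1$. By \eqref{3.5} and $\psi_k'\geq0$,
\begin{equation*}
\int\phi\,[\Gamma_k(w_j)-\Gamma_k(w_{j-1})]+h\int a\nabla\Psi_k(w_j)\cdot\nabla\phi\leq0.
\end{equation*}
Summing over $j$ and using $w_0=0$, one finds that $S_k=\sum_j\Psi_k(w_j)\in H^1(\bbR^n)$ is a nonnegative weak subsolution in all of $B$. We apply Theorem \ref{tA.3} and let $k\to\infty$. This gives
\begin{equation} \label{3.6}
\sum_{j=1}^J|w_j|^{p+1}\leq \frac{C}{|B|}\sum_{j=1}^J\int_B|w_j|^{p+1} \ \text{ a.e.\ on } B_{\rho/2}(x_0).
\end{equation}
Together, \eqref{3.4} and \eqref{3.6} imply \eqref{3.2}.
\end{proof}

For the rest of this section we write $u=u^0$, $v=v^0$, and we set $f(t)=0$ for $t<0$. We fix an arbitrary $T>0$ and introduce
\begin{equation} \label{3.7}
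m(x)=\frac1T\int_0^Tdt\,|v(t,x)|^{p+1}, \qquad \varphi(x)=\frac1T\int_0^Tdt\,|f(t,x)|^{\ell}.
\end{equation}
By \eqref{2.4}, \eqref{1.6}, and Jensen's inequality,
\begin{equation} \label{3.8}
\|m\|_1\leq C, \qquad \|\varphi\|_q^q\leq F^2.
\end{equation}

Let $0<r\leq1$ and $0<\delta\leq1$. We call the ball $B_r(x_0)$ \emph{$\delta$-opaque} if the number $V=(M_rm(x_0))^{1/(p+1)}$ satisfies
\begin{equation} \label{3.9}
rV^{p-1}\geq\delta^{-1}, \qquad (M_r\varphi(x_0))^{1/\ell}\leq\delta V^p.
\end{equation}
To such a ball we associate the time scale $h=\delta r^2V^{p-1}$. Then
\begin{equation} \label{3.10}
V\geq1, \qquad hV^{p-1}\geq\delta^{-1}.
\end{equation}
The next lemma shows that in an opaque ball the velocity hardly changes during times of order $h$.

\begin{lemma} \label{l3.2}
Assume Hypothesis \ref{h2.1}, and let $B_r(x_0)$ be $\delta$-opaque. Then
\begin{equation} \label{3.11}
\frac{1}{T|B_r|}\int_0^Tdt\int_{B_{r/2}(x_0)}|v(t)-v(t-s)|^{p+1}\leq C\delta^{1/2}V^{p+1}, \quad 0\leq s\leq2h.
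\end{equation}
\end{lemma}
\begin{proof}
Let $\nu$ be normalized Lebesgue measure on $(0,T)\times B_r(x_0)$. The function $d(t)=u(t)-u(t-s)$ has vanishing data at $t=0$ and satisfies
\begin{equation} \label{3.12}
\ddot d+Ld+g(v)-g(v(\cdot-s))=f-f(\cdot-s).
\end{equation}
Since $v$ and $f$ vanish for $t<0$, delays do not increase their norms with respect to $\nu$. Together with $d(t)=\int_{t-s}^tv$ and $V\geq1$, this gives
\begin{align*}
& \|\dot d\|_{L^{p+1}(\nu)}\leq2V, \qquad \|d\|_{L^{p+1}(\nu)}\leq2hV, \qquad \frac{1}{T|B_r|}\int_{B_r(x_0)}d(T)^2\leq2hV^2, \\
& \|f-f(\cdot-s)\|_{L^\ell(\nu)}\leq2\delta V^p, \qquad \|g(v)-g(v(\cdot-s))\|_{L^\ell(\nu)}\leq CV^p.
\end{align*}
The first two bounds also hold in $L^2(\nu)$.

Choose $\chi\in C_0^\infty(B_r(x_0))$ with $0\leq\chi\leq1$, $\chi=1$ on $B_{r/2}(x_0)$, and $|\nabla\chi|\leq C/r$. Denote the left-hand side of \eqref{3.11} by $N$, and put
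\begin{equation*}
P=\int\chi^2|Ad|^2\,d\nu, \qquad Q=\frac{1}{T|B_r|}\int\chi^2\dot d(T)^2.
\end{equation*}
Testing \eqref{3.12} with $\chi^2\dot d$ and using \eqref{2.1}, one obtains
\begin{equation} \label{3.13}
Q+N\leq C\big(r^{-1}VP^{1/2}+\delta V^{p+1}\big).
\end{equation}
Testing \eqref{3.12} with $\chi^2d$ and integrating by parts in time, one obtains
\begin{equation*}
P\leq C\big(V^2+(hQ)^{1/2}V+r^{-1}hVP^{1/2}+hV^{p+1}\big).
\end{equation*}
By \eqref{3.10} one has $V^2\leq hV^{p+1}$, and by the definition of $h$ one has $r^{-2}h^2V^2=\delta hV^{p+1}$. Hence $P\leq Ch(V^{p+1}+Q)$. Since $r^{-1}Vh^{1/2}=\delta^{1/2}V^{(p+1)/2}$, inequality \eqref{3.13} becomes
\begin{equation*}
Q+N\leq C\delta^{1/2}\big(V^{p+1}+V^{(p+1)/2}Q^{1/2}\big).
\end{equation*}
Young's inequality absorbs $Q$ and proves \eqref{3.11}.
\end{proof}

\begin{lemma} \label{l3.3}
Assume Hypothesis \ref{h2.1}. Let $0<\theta\leq1/4$ and $\delta=\theta^{2pn}$. If $B_r(x_0)$ is $\delta$-opaque, then
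\begin{equation} \label{3.14}
M_{\theta r}m(x_0)\leq C_0M_rm(x_0),
\end{equation}
with a constant $C_0$ that does not depend on $\theta$.
\end{lemma}
\begin{proof}
Write $S_h\psi(t)=h^{-1}\int_{t-h}^t\psi$, and put
\begin{equation*}
y=S_hu, \qquad \eta(t)=h^{-1}[y(t)-y(t-h)]=S_h^2v(t).
\end{equation*}
Averaging \eqref{1.1} shows that $g(\eta(t))+Ly(t)=R(t)$ on $X(\Omega)$ for every $t$, where
\begin{equation*}
R=[g(\eta)-g(v)]+[g(v)-S_hg(v)]+S_hf-h^{-1}[v-v(\cdot-h)].
\end{equation*}
Let $\nu'$ be the restriction to $(0,T)\times B_{r/2}(x_0)$ of the measure $\nu$ in the preceding proof. By Lemma \ref{l3.2} and Minkowski's inequality,
\begin{equation} \label{3.15}
\|\eta-v\|_{L^{p+1}(\nu')}\leq C\delta^{1/(2p+2)}V, \qquad \|\eta\|_{L^{p+1}(\nu')}\leq V.
\end{equation}
By \eqref{2.3}, \eqref{3.11}, and \eqref{3.15}, the first two terms of $R$ have norm at most $C\delta^{1/(2p+2)}V^p$ in $L^\ell(\nu')$. By \eqref{3.9} and \eqref{3.10}, the last two have norm at most $\delta V^p$ and $2V/h\leq2\delta V^p$, respectively. Thus
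\begin{equation} \label{3.16}
\int|R|^\ell\,d\nu'\leq C\delta^{1/(2p)}V^{p+1}=C\theta^nV^{p+1}.
\end{equation}

For $t\in(0,h]$ put $t_j=t+(j-1)h$ and $y_j=y(t_j)$. Then $y_0=0$. We apply Lemma \ref{l3.1} with $\rho=r/2$ and $\vartheta=2\theta$ to those indices $j$ for which $t_j\leq T$, and integrate \eqref{3.2} over $t\in(0,h]$. In view of \eqref{3.15} and \eqref{3.16}, the result is
\begin{equation*}
\frac{1}{T|B_r|}\int_0^Tdt\int_{B_{\theta r}(x_0)}|\eta|^{p+1}\leq C\theta^nV^{p+1}.
\end{equation*}
Since $\delta^{1/2}\leq\theta^n$, \eqref{3.15} allows us to replace $\eta$ by $v$. This is \eqref{3.14}.
\end{proof}

We arrive at the estimate on which the rest of the paper is based.

\begin{theorem} \label{t3.4}
Assume Hypothesis \ref{h2.1}. Then, uniformly in $T>0$,
\begin{equation} \label{3.17}
\int_{\bbR^n}(M_rm)^q\leq C(1+r^{-1}), \quad r>0.
\end{equation}
\end{theorem}
\begin{proof}
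Fix $\theta\leq1/4$ with $\theta C_0^q\leq1/2$, and let $\delta=\theta^{2pn}$ and $0<r\leq1$. If $B_r(x)$ is not $\delta$-opaque, then
\begin{equation*}
M_rm(x)\leq(\delta r)^{-(p+1)/(p-1)} \quad\text{or}\quad M_rm(x)\leq\delta^{-\ell}M_r\varphi(x).
\end{equation*}
In these cases we use the trivial bound $M_{\theta r}m\leq\theta^{-n}M_rm$, and otherwise we use Lemma \ref{l3.3}. Since $q-1=(p-1)/(p+1)$, it follows that, at every point,
\begin{equation*}
(M_{\theta r}m)^q\leq C_0^q(M_rm)^q+Cr^{-1}M_rm+C(M_r\varphi)^q.
\end{equation*}
Let $J(r)$ be the left-hand side of \eqref{3.17}. Integration and \eqref{3.8} give
\begin{equation*}
\theta rJ(\theta r)\leq\tfrac12\,rJ(r)+C, \quad 0<r\leq1.
\end{equation*}
For $r\geq\theta$ one has $M_rm\leq C$ by \eqref{3.8}, and hence $J(r)\leq C$. Iteration proves \eqref{3.17}.
\end{proof}

\begin{remark} \label{r3.5}
Let $\gamma_r$ be the Gaussian probability density in Theorem \ref{tA.2}. Convolution with $\gamma_r$ is the average of the operators $M_{r\xi}$, $\xi>0$, with respect to a probability measure of the form $c'\xi^{n+1}e^{-c\xi^2}d\xi$. Hence Jensen's inequality and \eqref{3.17} imply
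\begin{equation} \label{3.18}
\int_{\bbR^n}(\gamma_r*m)^q\leq Cr^{-1}, \quad 0<r\leq1.
\end{equation}
By translation in time, the same holds for the mean of $|v^s|^{p+1}$ over any interval with left endpoint $s$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equipartition and Time Averages of the Energy} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $0\leq\beta\in C_0^\infty((0,1))$ with $\int\beta=1$, and write $\ol w=\beta*w$, the convolution being taken in time. Our first lemma is a form of equipartition of energy. It bounds the potential energy of the rapidly varying part $w-\ol w$ in terms of the velocity.

\begin{lemma} \label{l4.1}
Assume Hypothesis \ref{h2.1}. Let $w$ be one of the functions $u^s$, or the difference of two of them, and put $W=(w,\dot w)$ and $\Phi=\ddot w+Lw$. Let $t_1<t_2$ and $I=(t_1-1,t_2)$. Then
\begin{align}
\begin{split} \label{4.1}
\int_{t_1}^{t_2}dt\,\|W\|_{\cH}^2 & \leq\int_{t_1}^{t_2}dt\,\|A\ol w\|_2^2+C\|\dot w\|_{L^2(I\times\Omega)}^2 \\
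& \quad +C\|\Phi\|_{L^\ell(I\times\Omega)}\|\dot w\|_{L^{p+1}(I\times\Omega)}+C\sup_I\|W\|_{\cH}^2.
\end{split}
\end{align}
\end{lemma}
\begin{proof}
Put $\wti w=w-\ol w$. Then $|\wti w(t)|\leq\int_{t-1}^t|\dot w|$ and $\partial_t\wti w=\dot w-\beta*\dot w$. Testing with $\wti w$ gives
\begin{equation*}
\int_{t_1}^{t_2}dt\,(Aw,A\wti w)=\int_{t_1}^{t_2}dt\,\big[(\dot w,\partial_t\wti w)+(\Phi,\wti w)\big]-(\dot w,\wti w)\Big|_{t_1}^{t_2}.
\end{equation*}
It remains to use $2(Aw,A\wti w)\geq\|Aw\|_2^2-\|A\ol w\|_2^2$ and H\"older's inequality.
\end{proof}

To treat the slowly varying part, we measure the energy on spatial scales below $r$ by the nonnegative quadratic form
\begin{equation} \label{4.2}
\Theta_r(w)=\|Aw\|_2^2-\big\|Ae^{-r^2L}w\big\|_2^2=4\int_0^rd\rho\,\rho\,\big\|Le^{-\rho^2L}w\big\|_2^2, \quad w\in H_0^1(\Omega).
\end{equation}
The second equality follows from the spectral theorem. As $L$ is strictly positive,
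\begin{equation} \label{4.3}
\|Aw\|_2^2\leq\Theta_r(w)+C\big\|Le^{-r^2L}w\big\|_2^2.
\end{equation}

For the rest of this section let $T\geq2$ and $U=(u,v)=U^0$, and set $f(t)=0$ for $t<0$. Thus $U^s=U$ for $s\leq0$. We denote the mean over $t\in(0,T)$ by $\langle\,\cdot\,\rangle$ and put
\begin{equation*}
\cE=\big\langle\|U\|_{\cH}^2\big\rangle, \qquad Y_r(t)=Le^{-r^2L}\ol u(t).
\end{equation*}

Theorem \ref{t3.4} controls only averages over the entire history of a solution, so it does not see concentrations which are brief and move around. To detect those, we apply it to $U^s$ for all $s$, on intervals adapted to the size of $Y_r$.

\begin{lemma} \label{l4.2}
Assume Hypothesis \ref{h2.1}. Then, for $0<r\leq1$ and $K\geq2$,
\begin{equation} \label{4.4}
\big\langle\|Y_r\|_2^2\big\rangle\leq C\log(T/r)\bigg(\frac{K}{r}+\frac{\cE}{Kr^2}\bigg).
\end{equation}
\end{lemma}
\begin{proof}
Given $V\geq1$, put $\tau=2\max\{1,r^2V^{p-1}\}$ and
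\begin{equation*}
[\psi](t,x)=\frac1\tau\int_{t-\tau}^tdt'\,(\gamma_r*\psi(t'))(x).
\end{equation*}

\emph{Step 1: a pointwise bound.} If $\tau=2$, let $k=\beta$. Otherwise let $k=\beta*\beta_1$, where $\beta_1(t)=(2/\tau)\beta(2t/\tau)$. In both cases $k$ is supported in $[0,\tau]$, and $|k|+|k'|\leq C/\tau$. By \eqref{1.1},
\begin{equation*}
L(k*u)=k*(f-g(v))-k'*v.
\end{equation*}
If $\tau=2$, then $\ol u=k*u$. Otherwise $|\ol u-k*u|(t)\leq\int_{t-\tau}^t|v|$ and $\tau/r^2=2V^{p-1}$. Therefore Theorem \ref{tA.2} gives
\begin{equation*}
|Y_r|\leq C\big(1+[|f|]+[|v|^p]+V^{p-1}[|v|]\big).
\end{equation*}
By Jensen's inequality, there is a constant $C_1$ such that, within $(0,T)\times\Omega$,
\begin{equation} \label{4.5}
\{|Y_r|>C_1V^p\}\subseteq\{[|f|]>V^p\}\cup Z, \qquad Z=\big\{[|v|^{p+1}]>V^{p+1}\big\}.
\end{equation}
The first set on the right has measure at most $F^2TV^{-2p}$.

\emph{Step 2: the measure of $Z$.} For $s\in\bbR$ introduce
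\begin{equation*}
I_s=(s,s+K\tau)\cap(0,T), \qquad I_s'=(s+\tau,s+K\tau)\cap(0,T).
\end{equation*}
Suppose that $I_s'\neq\emptyset$. Let $m^s$ be the mean of $|v^s|^{p+1}$ over $I_s$, and let $\mu^s=[|v^s|^{p+1}]$. The solution $U^s$ starts from rest at the left endpoint of $I_s$. Hence
\begin{equation*}
\mu^s(t)\leq K\,\gamma_r*m^s \ \text{ for } t\in I_s', \qquad \int_{I_s'}dt\,\mu^s(t)\leq|I_s|\,\gamma_r*m^s.
\end{equation*}
Since $q-1<1$, \eqref{3.18} implies
\begin{equation} \label{4.6}
\int_{I_s'}dt\int(\mu^s)^q\leq CK|I_s|\,r^{-1}.
\end{equation}
On the other hand, \eqref{2.5} implies
\begin{equation} \label{4.7}
\int_{I_s'}dt\int[|v-v^s|^{p+1}]\leq C\|U(s)\|_{\cH}^2.
\end{equation}
At each point of $Z$, either $\mu^s$ or $[|v-v^s|^{p+1}]$ exceeds $(V/2)^{p+1}$. By \eqref{4.6}, \eqref{4.7}, \eqref{1.6}, and Chebyshev's inequality,
\begin{equation*}
|Z\cap(I_s'\times\Omega)|\leq CV^{-2p}K|I_s|\,r^{-1}+CV^{-p-1}\|U(s)\|_{\cH}^2.
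\end{equation*}
We integrate this over $s<T$. Each $t\in(0,T)$ lies in $I_s'$ for a set of $s$ of length $(K-1)\tau$. Moreover, $\int ds\,|I_s|=K\tau T$, and $U(s)=0$ for $s\leq0$. Using $\tau\geq r^2V^{p-1}$, one obtains
\begin{equation} \label{4.8}
|Z|\leq CTV^{-2p}\bigg(\frac Kr+\frac{\cE}{Kr^2}\bigg).
\end{equation}

\emph{Step 3: summation.} By Theorem \ref{tA.2} and \eqref{2.4}, $|Y_r|\leq Cr^{-2-n/2}T^{1/2}$ on $(0,T)\times\Omega$. Hence the set on the left of \eqref{4.5} is nonempty for at most $C\log(T/r)$ of the values $V=2^j$, $j\geq0$. We multiply its measure by $V^{2p}$ and sum over these values. The set $\{|Y_r|\leq C_1\}$ contributes at most $C$ to the left-hand side of \eqref{4.4}. Thus \eqref{4.5} and \eqref{4.8} yield \eqref{4.4}.
\end{proof}

\begin{theorem} \label{t4.3}
Assume Hypothesis \ref{h2.1}. Then, for $T\geq2$ and $0<r\leq1$,
\begin{equation} \label{4.9}
\cE\leq C(\log T)^2, \qquad \langle\Theta_r(\ol u)\rangle\leq Cr^{1/4}(\log T)^2.
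\end{equation}
\end{theorem}
\begin{proof}
The choice $K=(2+\cE^{1/2})r^{-1/2}$ in \eqref{4.4} gives
\begin{equation*}
\big\langle\|Y_r\|_2^2\big\rangle\leq Cr^{-3/2}\log(T/r)\big(1+\cE^{1/2}\big).
\end{equation*}
Inserting this into \eqref{4.2}, one finds
\begin{equation} \label{4.10}
\langle\Theta_r(\ol u)\rangle\leq Cr^{1/4}\big(1+\cE^{1/2}\big)\log T.
\end{equation}
Next, apply Lemma \ref{l4.1} to $w=u$ with $t_1=0$ and $t_2=T$. By \eqref{2.4}, each of the last three terms in \eqref{4.1} is at most $CT$. Using \eqref{4.3} with $r=1$, we conclude that
\begin{equation*}
\cE\leq\big\langle\|A\ol u\|_2^2\big\rangle+C\leq C\big(1+\cE^{1/2}\big)\log T.
\end{equation*}
Since $\cE<\infty$, this proves the first inequality in \eqref{4.9}. The second then follows from \eqref{4.10}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundedness, Attraction, and Almost Periodicity} \label{s5}
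%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now drop the extra regularity assumption on $f$. The next lemma shows that solutions starting from rest forget the remote past at a polynomial rate. This will remove the logarithms in \eqref{4.9} and convert time averages into bounds at every time. Put
\begin{equation} \label{5.1}
\sigma=\frac{1}{10(p+1)(n+2)}.
\end{equation}

\begin{lemma} \label{l5.1}
Assume Hypothesis \ref{h2.1}. Then, for $T\geq4$ and $0\leq s\leq T/2$,
\begin{equation} \label{5.2}
\|U^0(T)-U^s(T)\|_{\cH}\leq C\big(1+\|U^0(s)\|_{\cH}\big)T^{-\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
Mollification in time preserves the bound $F$. By \eqref{A.1}, we may therefore assume that $f\in W^{1,1}_{\rm loc}(\bbR;L^2(\Omega))$. Put
\begin{equation*}
W=(w,\dot w)=U^0-U^s, \qquad b=1+\|U^0(s)\|_{\cH}^2, \qquad \varepsilon=(b/T)^{1/(p+1)}.
\end{equation*}
On $(s,T)$ one has $\ddot w+Lw=\Phi$ with $\Phi=g(v^s)-g(v^0)$. Let $\nu$ be normalized Lebesgue measure on $(s,T)\times\Omega$. By \eqref{2.4}, both $v^0$ and $v^s$ are bounded by $C$ in $L^{p+1}(\nu)$. Thus Lemma \ref{l2.2} and \eqref{2.3} give
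\begin{equation} \label{5.3}
\|\dot w\|_{L^{p+1}(\nu)}+\|\Phi\|_{L^\ell(\nu)}\leq C\varepsilon, \qquad \sup_{(s,T)}\|W\|_{\cH}^2\leq b.
\end{equation}
In this proof, let $\langle\,\cdot\,\rangle$ denote the mean over $(s+1,T)$, an interval of length at least $T/4$. Since $\|W\|_{\cH}$ is nonincreasing, Lemma \ref{l4.1}, \eqref{5.3}, and \eqref{4.3} imply, for $0<r\leq1$,
\begin{equation} \label{5.4}
\|W(T)\|_{\cH}^2\leq\langle\Theta_r(\ol w)\rangle+C\big\langle\big\|Le^{-r^2L}\ol w\big\|_2^2\big\rangle+C\varepsilon^2+Cb/T.
\end{equation}
Theorem \ref{t4.3}, applied to $u^0$ on $(0,T)$ and to $u^s$ on $(s,T)$, yields
\begin{equation} \label{5.5}
\langle\Theta_r(\ol w)\rangle\leq Cr^{1/4}(\log T)^2.
\end{equation}

We bound the second term in \eqref{5.4} by combining two estimates. By the spectral theorem and \eqref{5.3},
\begin{equation*}
\big\|Le^{-r^2L}\ol w\big\|_2\leq Cr^{-1}b^{1/2} \ \text{ on } (s+1,T).
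\end{equation*}
On the other hand, $L\ol w=\beta*\Phi-\beta'*\dot w$, so Theorem \ref{tA.2} and \eqref{5.3} give
\begin{equation*}
\big\langle\big\|Le^{-r^2L}\ol w\big\|_2\big\rangle\leq Cr^{-n/2}\big\langle\|\beta*\Phi-\beta'*\dot w\|_1\big\rangle\leq Cr^{-n/2}\varepsilon.
\end{equation*}
Altogether,
\begin{equation*}
\|W(T)\|_{\cH}^2\leq C\big(r^{1/4}(\log T)^2+r^{-1-n/2}b^{1/2}\varepsilon+\varepsilon^2+b/T\big).
\end{equation*}
For $r=T^{-10\sigma}$, each term on the right is at most $CbT^{-2\sigma}$.
\end{proof}

We can now prove our main result.

\begin{theorem} \label{t5.2}
Assume Hypothesis \ref{h2.1}. There is a constant $C$, depending only on $n$, $p$, $c_0$, $\Omega$, and $F$, such that the following assertions hold. \\
$(i)$ Every solution $U$ of \eqref{1.1} on $[s,\infty)$ satisfies
\begin{equation} \label{5.6}
\|U(t)\|_{\cH}\leq\|U(s)\|_{\cH}+C, \quad t\geq s.
\end{equation}
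$(ii)$ The limit $U_*(t)=\lim_{s\to-\infty}U^s(t)$ exists in $\cH$ and solves \eqref{1.1} on $\bbR$. Moreover,
\begin{equation} \label{5.7}
\|U_*(t)\|_{\cH}\leq C, \qquad \|U_*(t)-U^s(t)\|_{\cH}\leq C(1+t-s)^{-\sigma}, \quad t\geq s.
\end{equation}
$(iii)$ Let $\cK\subset\cH$ be compact. Then $\|U(t)-U_*(t)\|_{\cH}\to0$ as $t-s\to\infty$, uniformly for all solutions with $U(s)\in\cK$. In particular, every solution satisfies
\begin{equation} \label{5.8}
\limsup_{t\to\infty}\|U(t)\|_{\cH}\leq C.
\end{equation}
\end{theorem}
\begin{proof}
$(i)$ Let $\rho_j$ be the supremum of $1+\|U^0(t)\|_{\cH}$ over $0\leq t\leq2^j$ and over all $f$ satisfying Hypothesis \ref{h2.1}\,$(iii)$. It is finite by \eqref{A.1}. The class of admissible forces is invariant under translations in time. Thus, for $j\geq2$ and $2^j\leq t\leq2^{j+1}$, Lemma \ref{l5.1} gives
\begin{equation*}
1+\|U^0(t)\|_{\cH}\leq1+\|U^{t/2}(t)\|_{\cH}+C\rho_j2^{-j\sigma}\leq\rho_j\big(1+C2^{-j\sigma}\big).
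\end{equation*}
Hence $\rho_{j+1}\leq\rho_j(1+C2^{-j\sigma})$, and the sequence $\rho_j$ is bounded. This proves
\begin{equation} \label{5.9}
\|U^s(t)\|_{\cH}\leq C, \quad s,t\in\bbR.
\end{equation}
By \eqref{A.1}, $\|U(t)-U^s(t)\|_{\cH}\leq\|U(s)\|_{\cH}$, and \eqref{5.6} follows.

$(ii)$ We claim that
\begin{equation} \label{5.10}
\|U^{s'}(t)-U^s(t)\|_{\cH}\leq C(1+t-s)^{-\sigma}, \quad s'\leq s\leq t.
\end{equation}
For $t-s\leq4$ this follows from \eqref{5.9}. Otherwise put $s_j=\max\{s',t-2^j(t-s)\}$, $j\geq0$. By Lemma \ref{l5.1}, translated in time, and by \eqref{5.9},
\begin{equation*}
\|U^{s_{j+1}}(t)-U^{s_j}(t)\|_{\cH}\leq C2^{-j\sigma}(t-s)^{-\sigma}.
\end{equation*}
Summation proves \eqref{5.10}. Thus $U^{s'}$ converges locally uniformly as $s'\to-\infty$. The limit is a solution by \eqref{A.1}, and it satisfies \eqref{5.7}.

$(iii)$ Suppose first that $U(s)=(u_0,v_0)$, where $u_0$ and $v_0$ are finite linear combinations of eigenfunctions of $L$. These eigenfunctions are bounded by Theorem \ref{tA.2}. Extend $u$ to $[s-1,s]$ by
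\begin{equation*}
u(t)=\zeta(t-s)\,[u_0+(t-s)v_0],
\end{equation*}
where $\zeta$ is smooth, vanishes near $-1$, and equals one near $0$. The extension starts from rest at time $s-1$. It solves \eqref{1.1} with a force that coincides with $f$ for $t>s$ and is bounded in $L^2(\Omega)$ in terms of $F$, $u_0$, and $v_0$. Applying \eqref{5.10} to this force and then using \eqref{5.7}, one obtains
\begin{equation*}
\|U(t)-U_*(t)\|_{\cH}\leq C(u_0,v_0)(1+t-s)^{-\sigma}.
\end{equation*}
Such data are dense in $\cH$, so $\cK$ is covered by finitely many arbitrarily small balls centered at them. The contraction property \eqref{A.1} completes the proof.
\end{proof}

\begin{corollary} \label{c5.3}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ If $f_1$ and $f_2$ are both bounded by $F$, then the associated solutions $U_{*,1}$ and $U_{*,2}$ satisfy
\begin{equation} \label{5.11}
\sup_{t\in\bbR}\|U_{*,1}(t)-U_{*,2}(t)\|_{\cH}\leq C\|f_1-f_2\|_{L^\infty(\bbR;L^2(\Omega))}^{\sigma/(1+\sigma)}.
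\end{equation}
$(ii)$ If $f\colon\bbR\to L^2(\Omega)$ is almost periodic in the sense of Bohr, then $U_*\colon\bbR\to\cH$ is the unique almost periodic solution of \eqref{1.1}. Every solution on $[0,\infty)$ is asymptotic to it and has relatively compact range in $\cH$.
\end{corollary}
\begin{proof}
Let $\varepsilon$ be the norm on the right-hand side of \eqref{5.11}. Compare both solutions with those starting from rest at time $t-T$. By \eqref{5.7} and \eqref{A.1}, the left-hand side of \eqref{5.11} is at most $CT^{-\sigma}+T\varepsilon$ for every $T>0$. Optimizing in $T$ proves $(i)$.

Applying $(i)$ to $f$ and its translates shows that $U_*$ is almost periodic whenever $f$ is. An almost periodic solution has relatively compact range. Hence it coincides with $U_*$, as one sees by letting $s\to-\infty$ in Theorem \ref{t5.2}\,$(iii)$. The last assertion also follows from Theorem \ref{t5.2}\,$(iii)$.
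\end{proof}

\begin{remark} \label{r5.4}
$(i)$ If $(n-2)p>n+2$, compact sets cannot be replaced by bounded sets in Theorem \ref{t5.2}\,$(iii)$. Indeed, let $a=I$, $f=0$, $0\in\Omega$, and
\begin{equation*}
U(0)=(u_r,0), \qquad u_r(x)=r^{1-n/2}\phi(x/r), \qquad \phi\in C_0^\infty(\bbR^n),
\end{equation*}
with $r$ small. Then $\|U(0)\|_{\cH}=\|\nabla\phi\|_2$ is independent of $r$ and can be prescribed at will. Testing the equation for $u-u_r$ with $\dot u$ gives
\begin{equation*}
\|U(t)-U(0)\|_{\cH}^2\leq Ct\|\Delta u_r\|_\ell^\ell, \qquad \|\Delta u_r\|_\ell=r^{\frac{np}{p+1}-\frac{n+2}{2}}\|\Delta\phi\|_\ell.
\end{equation*}
The last exponent is positive, so the right-hand side of the inequality tends to zero as $r\downarrow0$ for each fixed $t$. Thus the ultimate bound \eqref{5.8} is the same for all solutions, although no bounded absorbing set exists. \\
$(ii)$ The exponent $\sigma$ in \eqref{5.1} has not been optimized. The proof uses that the friction acts on all of $\Omega$ and has power growth. We make no claim about localized friction or about friction of faster than polynomial growth.
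\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Monotone Evolution Equations and Elliptic Operators} \label{sA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we state the known results used above. Hypothesis \ref{h2.1}\,$(i)$, $(ii)$ is assumed throughout. Introduce in $\cH$ the operator
\begin{equation*}
\cG(u,v)=(-v,Lu+g(v)), \quad \dom(\cG)=\big\{(u,v)\in H^1_0(\Omega)\times X(\Omega)\,\big|\,Lu+g(v)\in L^2(\Omega)\big\},
\end{equation*}
where $Lu+g(v)$ is read as a functional on $X(\Omega)$. This operator is densely defined and monotone. It is maximal monotone because the equation $(I+\cG)(u,v)=(\phi,\psi)$ reduces to $v+Lv+g(v)=\psi-L\phi$, which is solved by convex minimization on $X(\Omega)$. Equation \eqref{1.1} takes the form $\dot U+\cG U=(0,f)$, and the general theory gives the following.

\begin{theorem}[{\cite[Ch.\ III]{Br73}; see also \cite{LS65}, \cite{Ha87}}] \label{tA.1}
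For $U(s)\in\cH$ and $f\in L^1_{\rm loc}([s,\infty);L^2(\Omega))$ there is a unique weak solution $U\in C([s,\infty);\cH)$, that is, a locally uniform limit of strong solutions whose forces converge to $f$ in $L^1_{\rm loc}$. Any two solutions satisfy
\begin{equation} \label{A.1}
\|U_1(t)-U_2(t)\|_{\cH}\leq\|U_1(s)-U_2(s)\|_{\cH}+\int_s^tdt'\,\|f_1(t')-f_2(t')\|_2, \quad t\geq s.
\end{equation}
If $U(s)\in\dom(\cG)$ and $f\in W^{1,1}_{\rm loc}([s,\infty);L^2(\Omega))$, then $U$ is a strong solution: it is locally Lipschitz with values in $\cH$, it takes values in $\dom(\cG)$, and it satisfies the equation for a.e.\ $t$.
\end{theorem}

For a strong solution, testing the equation with $\dot u$ shows that $\dot u$ is locally bounded with values in $L^{p+1}(\Omega)$.

The next result consists of the Gaussian bounds for the Dirichlet heat kernel and its time derivative. They hold on an arbitrary open set.

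\begin{theorem}[{\cite[Ch.\ 3]{Da89}, \cite[Ch.\ 6]{Ou05}}] \label{tA.2}
There are $c,C>0$, depending only on $n$ and $c_0$, with the following property. Let $\gamma_r$ be the probability density on $\bbR^n$ proportional to $e^{-c|x|^2/r^2}$. Then
\begin{equation*}
\big|e^{-r^2L}\psi\big|+r^2\big|Le^{-r^2L}\psi\big|\leq C\,\gamma_r*|\psi|, \quad r>0, \ \psi\in L^1(\Omega).
\end{equation*}
\end{theorem}

Finally, we use the local boundedness theorem of De Giorgi and Moser. For $a=I$ it is the mean value inequality for subharmonic functions.

\begin{theorem}[{\cite[Ch.\ 4]{HL11}}] \label{tA.3}
Let $0\leq S\in H^1(B_\rho(x_0))$ satisfy $\int a\nabla S\cdot\nabla\phi\leq0$ for all $0\leq\phi\in C_0^\infty(B_\rho(x_0))$. Then $S\leq CM_\rho S(x_0)$ a.e.\ on $B_{\rho/2}(x_0)$, where $C$ depends only on $n$ and $c_0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
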